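\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\vr}{\varrho}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newenvironment{pf}{\noindent{\bf Proof.}\enspace}{\hfill$\Box$\medskip}
\newenvironment{pfn}[1]{\noindent{\bf Proof of #1.}\enspace}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{\Large\textbf{An Optimal Energy Bound for Solutions of Any Sign\\ of a Yamabe Type Problem on Thin Annuli}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent{\bf ABSTRACT.-}
Let $u\not\equiv0$ solve $-\Delta u=|u|^{4/(n-2)}u$, with zero boundary values, in an annulus shaped domain of $\R^n$, $n\ge3$, of thickness at most $\e$. Without any sign condition, we prove that the energy and the Morse index of $u$ are at least $c_n/(\e+\sqrt{\omega\e})$, where $\omega$ measures the deviation of the domain from a round annulus. The bound is optimal in both parameters. The main tool is a unique continuation estimate, which controls $u$ by its normal derivative on the boundary and requires no description of the blow up profiles.}

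\section{Introduction}
Let $n\ge3$ and $p=\frac{n+2}{n-2}$. This paper deals with the problem
$$
(P_\Omega)\quad\left\{\begin{array}{ll}
-\Delta u=|u|^{p-1}u,\quad u\not\equiv0&\mbox{in }\Omega,\\
u=0&\mbox{on }\partial\Omega,
\end{array}\right.
$$
on smooth bounded domains $\Omega\subset\R^n$. Solutions may change sign. They are taken in $H^1_0(\Omega)$, and then belong to $C^2(\overline\Omega)$. The energy of $u$ is $E(u)=\int_\Omega|\n u|^2=\int_\Omega|u|^{p+1}$. Its Morse index $m(u)$ is the index of the form $\int|\n\phi|^2-p\int|u|^{p-1}\phi^2$ on $H^1_0(\Omega)$.

Positive solutions are excluded on starshaped domains by the identity of Pohozaev \cite{P}, and they exist on annulus shaped domains by the theorem of Bahri and Coron \cite{BC}. When the annulus becomes thin, their energy must tend to infinity. This was proved by Ben Ayed, El Mehdi and Hammami \cite{BEH} for $n\ge4$, and by Ben Ayed, El Mehdi, Hammami and Ould Ahmedou \cite{BEHO} for $n=3$. Ben Ayed, El Mehdi, Ould Ahmedou and Pacella \cite{BEOP} showed that the Morse index tends to infinity as well. These results give no rate, and they rest on the blow up analysis of positive solutions. We know of no earlier counterpart for sign-changing solutions.

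Here we remove the sign condition, allow the thickness to vary, and find the rate. Let $\Sigma\subset\R^n$ be a smooth closed connected hypersurface with outward normal $\nu$. After a dilation, we may assume that $(y,t)\mapsto y+t\nu(y)$ is an embedding of $\Sigma\times(-1,1)$. Given $0<\e\le1/2$ and a smooth function $h:\Sigma\to(0,\e]$, put
$$
A_h=\{y+t\nu(y):\ y\in\Sigma,\ 0<t<h(y)\},\qquad
\omega=k_{\max}-k_{\min}+\max_\Sigma|\n^2h|,
$$
where $k_{\max}$ and $k_{\min}$ are the extreme values of the principal curvatures over $\Sigma$. For $h\equiv\e$ we write $A_\e$. These include the domains of \cite{BEHO}, and they satisfy $\omega\le2$. A round annulus has $\omega=0$.

\begin{thm}\label{t:1}
There is $c>0$, depending only on $n$, such that every solution $u$ of $(P_{A_h})$ satisfies
$$
\min\{E(u),m(u)\}\ \ge\ \frac{c}{\e+\sqrt{\omega\e}}.
$$
\end{thm}

Thus all solutions on $A_\e$, of any sign, have energy and index at least $c\,\e^{-1/2}$. On the round annulus the bound is $c\,\e^{-1}$. The next result shows that the dependence on $\e$ and $\omega$ in Theorem \ref{t:1} cannot be improved.

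\begin{thm}\label{t:2}
Let $\Sigma=S^{n-1}$. There are $\e_0,c,C>0$, depending only on $n$, such that the following holds for $\e\le\e_0$.

(i) Problem $(P_{A_\e})$ has a positive solution and a sign-changing solution with $E(u)+m(u)\le C/\e$.

(ii) For every $\omega_0\in[0,1]$ there is $h$, with $c\e\le h\le\e$ and $\omega\le\omega_0$, such that $(P_{A_h})$ has a positive solution with $E(u)+m(u)\le C/(\e+\sqrt{\omega_0\e})$.
\end{thm}

For constant thickness, the rate $\e^{-1}$ persists for every $\Sigma$, unless an unbounded amount of energy gathers in a single ball of radius $\e$.

\begin{thm}\label{t:3}
Let $K\ge1$ and let $u$ solve $(P_{A_\e})$. Assume that for each ball $B$ of radius $\e$, either $\int_{A_\e\cap B}|u|^{p+1}\le K$ or the Morse index of $u$ in $A_\e\cap B$ is at most $K$. Then $\min\{E(u),m(u)\}\ge c_K/\e$, where $c_K>0$ depends only on $n$ and $K$.
\end{thm}

We do not know whether this local assumption can be dropped. The examples of Theorem \ref{t:2} with energy $o(\e^{-1})$ have variable thickness, so they do not decide whether $\e^{-1/2}$ is optimal for a fixed non-spherical $\Sigma$ and $h\equiv\e$.

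The proof of Theorem \ref{t:1} starts from a geometric fact. Over a distance of about $(\e+\sqrt{\omega\e})^{-1}$ times its thickness, $A_h$ is starshaped with respect to a conformal vector field. A solution of lower energy or index is almost harmonic in many wide rings of such a region, and we cut off the Pohozaev identity in one of them. The error must then be absorbed by the boundary term $\int_{\partial\Omega}|\n u|^2$. This is the main difficulty, because there is no Harnack inequality and the Cauchy problem is ill posed. We show that if $u$ were much larger than its boundary data in the ring, then the ratio would grow doubly exponentially along a path of steepest ascent. The path meets too few concentration points for this growth to stop.

Several tools are borrowed. The estimate for stable solutions follows Farina \cite{F}. The treatment of Cauchy data by extension and iterated three spheres inequalities follows Alessandrini, Rondi, Rosset and Vessella \cite{ARRV}. Theorem \ref{t:2} uses symmetric minimization as in Li \cite{L}, the invariant cone of \cite{BCNW,CM}, and the penalization of del Pino and Felmer \cite{DF}.

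Section 2 fixes the notation, and Section 3 contains the pointwise estimates. Theorems \ref{t:1} and \ref{t:3} are proved in Section 4, and Theorem \ref{t:2} in Section 5. Four technical lemmas are postponed to the Appendix.

\section{Notation}
The constants $c$, $C$ and those in $O(\cdot)$ depend only on $n$, unless a subscript shows a further dependence. Except in Section 5, $\Omega=A_h$ has outward normal $\bn$, $u$ is a solution of $(P_\Omega)$ extended by zero, and
$$
V=|u|^{p-1},\qquad \tau=\e+\sqrt{\omega\e}.
$$
We always have $m(u)\ge1$, since $u$ is a negative direction, and $E(u)\ge c$ by the Sobolev inequality. So we assume that $\tau$ is smaller than a suitable dimensional constant.

Since $h>0$, Taylor's formula along geodesics gives $|\n h|^2\le2\omega h\le2\tau^2$. We extend $h$ to a $C\tau$-Lipschitz function on $\R^n$ with the same range. For $x\in\overline\Omega$, the set $\Omega\cap B(x,10h(x))$ is the part of the ball between two graphs of slope $O(\tau)$, at distance $(1+O(\tau))h(x)$ from each other. In particular, for $x\in\Omega$, $q\in\partial\Omega$ and $0<r\le2h(q)$,
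\begin{equation}\label{geo}
\dist(x,\partial\Omega)\le0.6\,h(x),\qquad B(q+r\bn(q),0.9\,r)\cap\Omega=\emptyset .
\end{equation}
Let $d_h$ be the distance given by the length element $|dx|/h$, and let $B_h(x,s)$ be its closed balls. For $s\le c/\tau$, and for all $s$ if $h\equiv\e$,
\begin{equation}\label{balls}
B(x,sh(x)/2)\subset B_h(x,s)\subset\overline B(x,2sh(x)),\quad\mbox{and }\ \tfrac12\le h/h(x)\le2\ \mbox{ on these sets}.
\end{equation}
For Lipschitz $\zeta$, the Poincar\'e inequality on normal segments and the equation give
\begin{equation}\label{cacc}
c\int\frac{\zeta^2u^2}{h^2}\le\int|\n(\zeta u)|^2=\int u^2\left(|\n\zeta|^2+V\zeta^2\right).
\end{equation}
By Kato's inequality, $-\Delta|u|\le V|u|$ in $\R^n$. We use the usual small energy estimate, which follows from Moser iteration: if $0\le U\in H^1(B(x,r))$, $-\Delta U\le U^p$ and $\int_{B(x,r)}U^{p+1}\le c$, then
\begin{equation}\label{reg}
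\sup_{B(x,r/2)}U\le Cr^{-\frac{n-2}2}\|U\|_{L^{p+1}(B(x,r))}.
\end{equation}
The boundary data are measured by
$$
\mu=h|\n u|^2\,d\sigma\ \mbox{ on }\partial\Omega,\qquad w(x)=\Big(\int e^{-d_h(x,y)}\,d\mu(y)\Big)^{1/2}.
$$
If $\mu$ were zero, $u$ would solve $\Delta u+Vu=0$ in $\R^n$ and vanish by unique continuation. Hence $w>0$. Also $|\log w(x)-\log w(x')|\le d_h(x,x')$.

\section{Pointwise behavior of solutions}
We show that $u$ is controlled by its boundary data at every point around which the concentration points are sparse.

\begin{thm}\label{t:31}
There are $A,\eta>0$, depending only on $n$, and a finite set $\cP\subset\overline\Omega$ with the following properties, where $\vr=\min\{h,\dist(\cdot,\cP)\}$.

(a) $1\le\#\cP\le C\min\{E(u),m(u)\}$ and $V\le A\dist(\cdot,\cP)^{-2}$.

(b) If $\#(\cP\cap B_h(x,s))\le\eta s$ for all $s>0$, then $h(x)^{n-2}u(x)^2\le Cw(x)^2$.

(c) Under the assumptions of Theorem \ref{t:3}, there is $\gamma=\gamma(n,K)\in(0,1)$ such that $\e^{n-2}u^2\le C_Kw^2$ on $\{\vr\ge\gamma\e/2\}$. Moreover, every curve joining two points at distance $\e$ has length at least $\e/2$ outside $G=\{\vr<\gamma\e\}$.
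\end{thm}

The proof takes three lemmas. The first one constructs $\cP$.

\begin{lem}\label{l:P}
There is a set $\cP$ which satisfies (a) and contains, with each of its points, a nearest point of $\partial\Omega$. Under the assumptions of Theorem \ref{t:3}, each ball of radius $5\e$ contains at most $K'=CK$ points of $\cP$.
\end{lem}
\begin{pf}
Call a ball $B$ stable if the Morse index of $u$ in $\Omega\cap B$ is zero. For $x\in\overline\Omega$, let $r(x)$ be the largest radius of a stable ball centered at $x$. This function is positive, finite and $1$-Lipschitz. If $\zeta$ is supported in a stable ball, testing with $\zeta u$ and using \eqref{cacc} gives $(p-1)\int|u|^{p+1}\zeta^2\le\int u^2|\n\zeta|^2$. For $\zeta=\psi^{n/2}$, H\"older's inequality yields
$$
\int|u|^{p+1}\psi^n\le C\int|\n\psi|^n .
$$
Let $\psi$ be the logarithmic cut-off between the radii $cr(x)$ and $r(x)$. For small $c$ the right side is small enough to apply \eqref{reg}. Hence $V(x)\le Cr(x)^{-2}$.

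Choose $q_j$ inductively as a minimum point of $r$ on the compact set
$$
\{x\in\overline\Omega:\ |x-q_i|\ge4r(x)\mbox{ for all }i<j\},
$$
as long as this set is nonempty. The numbers $r(q_j)$ are nondecreasing, so the balls $B(q_j,2r(q_j))$ are disjoint. They are unstable, and by the Sobolev inequality each has $\int|u|^{p+1}\ge c$. Hence there are at most $C\min\{E(u),m(u)\}$ of them. When the process stops, each $x\in\overline\Omega$ is within $4r(x)$ of some $q_j$. We let $\cP$ consist of the $q_j$ and one nearest boundary point for each. Then (a) holds.

In the setting of Theorem \ref{t:3}, consider the selected balls with center in $B(x,\e/2)$. At most $CK$ of them have radius at most $\e/2$, by the assumption on $B(x,\e)$. At most $C$ have larger radius, by disjointness. Each added point is within $\e$ of its $q_j$, so a covering gives the last claim.
\end{pf}

Let $d_\vr\ge d_h$ be the distance on $\R^n\setminus\cP$ given by $|dx|/\vr$. As $\vr$ is $1$-Lipschitz,
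\begin{equation}\label{rho}
|\log\vr(x)-\log\vr(x')|\le d_\vr(x,x'),\qquad|x-x'|\le e^{d_\vr(x,x')}\vr(x).
\end{equation}
The closed balls $B_\vr(x,s)$ are therefore compact, and shortest curves exist. Put
$$
v=1+\vr^{\frac{n-2}2}|u|/w .
$$
This function is continuous on $\R^n$, and equals $1$ on $\cP$ and outside $\Omega$.

Fix $L\ge20$, and set $\Lambda=100e^{2L}$ and $Q(x)=\cP\cap B(x,\Lambda\vr(x))$. We call $z\notin\cP$ \emph{exterior} if $B(z,\vr(z)/10)\cap\Omega=\emptyset$. A point $x\in\Omega\setminus\cP$ is
\begin{itemize}
\item a \emph{wall point} if $d_\vr(x,z)\le L-1$ for some exterior point $z$;
\item a \emph{branch point} if it is not a wall point and $\diam Q(x)>\vr(x)/\Lambda$;
\item a \emph{neck point} otherwise.
\end{itemize}

\begin{lem}\label{l:class}
(i) If $x\in\Omega$ and $\vr(x)=h(x)$, then $x$ is a wall point.

(ii) If $x$ is a neck point, then $Q(x)\ne\emptyset$. Let $q\in Q(x)$ and $t(z)=\log|z-q|$. The annulus $\{|t-t(x)|\le L\}$ lies in a ball $B(q,r)\subset\Omega$ of $d_h$-diameter at most $2$. On this annulus $0.9\,e^t\le\vr\le e^t$, and
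\begin{equation}\label{ann}
\{|t-t(x)|\le2L/3\}\subset B_\vr(x,L)\subset\{|t-t(x)|\le L\}.
\end{equation}

(iii) If $x,x'$ are neck points with $d_\vr(x,x')\le L$, then $Q(x)=Q(x')$.
\end{lem}
\begin{pf}
(i) Let $q$ be a boundary point nearest to $x$. By \eqref{geo}, $z=q+0.2\,h(x)\bn(q)$ is exterior and $|z-x|\le0.8\,\vr(x)$. So $d_\vr(x,z)\le\log5$.

(ii) By (i), $\vr(x)=\dist(x,\cP)<h(x)$. Hence $Q(x)\neq\emptyset$, and $\vr(x)\le|x-q|\le1.01\,\vr(x)$ for $q\in Q(x)$. Suppose that some $q\in Q(x)$ lies on $\partial\Omega$, and let $s=|x-q|$. On the sphere $\partial B(q,s)$ we have $0.9\,s\le\vr\le s$, and $q+s\bn(q)$ is exterior by \eqref{geo}. Its $d_\vr$-distance from $x$ is at most $\pi/0.9$, which is impossible for a neck point.

So $Q(x)\cap\partial\Omega=\emptyset$. For $q\in Q(x)$, the set $\cP\setminus Q(x)$ thus contains a boundary point nearest to $q$. Therefore $r=\dist(q,\partial\Omega)$ satisfies
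$$
(\Lambda-2)\vr(x)\le r\le0.6\,h(q).
$$
This gives the claim on $B(q,r)$, and shows that $\vr=\dist(\cdot,Q(x))$ on the annulus. There $\diam Q(x)\le e^t/100$, and the bounds on $\vr$ follow. The first inclusion in \eqref{ann} holds because $(2L/3+\pi)/0.9\le L$. The second holds because $\vr\le e^t$ everywhere.

(iii) By \eqref{rho}, $Q(x)\subset B(x,2\vr(x))\subset B(x',\Lambda\vr(x'))$. So $Q(x)\subset Q(x')$, and we conclude by symmetry.
\end{pf}

We now define the path of steepest ascent. Let $x_0$ be a wall point with $v(x_0)>1$. Let $x_{k+1}$ be a maximum point of $v$ on $B_\vr(x_k,L)$, and write
$$
v_k=v(x_k),\qquad a_k=\log v_k,\qquad D_k=1+a_{k+1}-a_k\ge1 .
$$
As long as the $v_k$ increase strictly, we have
\begin{equation}\label{sep}
d_\vr(x_i,x_j)>L\quad\mbox{for }j\ge i+2.
\end{equation}
The points lie in $\{v\ge v_0\}$, a compact subset of $\Omega\setminus\cP$. So there is a first index $l$ with $v_{l+1}=v_l$, that is, $D_l=1$. Property \eqref{sep} holds for $j\le l$.

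\begin{lem}\label{l:path}
There is $C_1=C_1(n,L)\ge1$ such that, for indices at most $l$:

(i) $a_k\le C_1D_k$ if $x_k$ is a wall point;

(ii) $D_{k-1}\le C_1D_k$ for all $k\ge1$;

(iii) $D_{k-1}\le C_1D_{k'}$ if $x_k,x_{k+1},\dots,x_{k'}$ are all neck points.
\end{lem}
\begin{pf}
(i) Apply Lemma \ref{l:A1} to a shortest curve, of length at most $L-1$, from an exterior point to $x_k$. It gives $v_k\le C_Lv_{k+1}^{1-\theta}$, which implies (i).

(ii) For $k\ge2$, join $x_{k-2}$ to $x_{k-1}$, and $x_{k-1}$ to $x_k$, by shortest curves. Every point within $d_\vr$-distance $1$ of these curves is within distance $L$ of one of the three points, so $v\le v_{k+1}$ there. Also $v\le v_{k-1}$ on $B_\vr(x_{k-2},L)$. Lemma \ref{l:A1} gives $v_k\le C_Lv_{k-1}^\theta v_{k+1}^{1-\theta}$, which implies (ii). For $k=1$, replace $x_{k-2}$ by an exterior point within distance $L-1$ of $x_0$.

(iii) By (ii), we may assume $k'\ge k+4$, and it is enough to prove $D_{k+1}\le C_LD_{k'}$. By Lemma \ref{l:class}(iii), the same $q$ serves for all these points. Put $t_i=t(x_i)$ and $I_i=[t_i-2L/3,t_i+2L/3]$. By \eqref{ann} and \eqref{sep},
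$$
|t_{i+1}-t_i|\le L,\qquad t_j\notin I_i\ \mbox{ for }j\ge i+2,\qquad v\le v_{i+1}\ \mbox{ on }\{t\in I_i\}.
$$
As $I_k$ has length greater than $L$, the numbers $t_{k+2},\dots,t_{k'}$ lie on one side of it. Moreover $t_{k'}$ lies outside the interval $I_k\cup I_{k+1}\cup I_{k+2}$. Hence $t_{k+2}$ is between $I_k$ and $t_{k'}$.

On $\bigcup_iI_i\times S^{n-1}$, the function $U(t,\xi)=e^{(n-2)t/2}u(q+e^t\xi)$ satisfies the hypothesis of Lemma \ref{l:A2}. There $v$ is comparable to $1+|U|/w(q)$, by Lemma \ref{l:class}(ii). The hypothesis is invariant under $t\mapsto-t$, so we may assume $t_k+1<t_{k+2}<t_{k'}$. Take $\alpha=t_k$ and $\beta=t_{k'}+2$. For $i\in\{k+2,k'\}$ and every admissible $\lambda$, we get
$$
v_i\le C_*e^{\lambda(t_i-t_k+2)}v_{k+1}+C_*e^{\lambda(t_i-t_{k'}-1)}v_{k'+1},\qquad C_*=C_*(n).
$$
Choose the least admissible $\lambda$ with $C_*e^{-\lambda}v_{k'+1}\le v_{k'}/2$. Then $\lambda\le CD_{k'}$. The case $i=k'$ gives $v_{k'}\le2C_*e^{\lambda(t_{k'}-t_k+2)}v_{k+1}$. Inserting this in the case $i=k+2$, we obtain
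$$
v_{k+2}\le2C_*e^{\lambda(t_{k+2}-t_k+2)}v_{k+1}\le2C_*e^{\lambda(2L+2)}v_{k+1}.
$$
Thus $D_{k+1}\le C_LD_{k'}$.
\end{pf}

\begin{pfn}{Theorem \ref{t:31}}
Part (a) is in Lemma \ref{l:P}. For the other parts we bound $a_0$ for suitable wall points $x_0$, and we may assume $a_0\ge2C_1$.

Let $W$ and $Z$ be the numbers of wall points and of branch points among $x_0,\dots,x_l$. Let $x_j$ be the last wall point, and let $b\le Z$ be the number of branch points after it. At each wall point, Lemma \ref{l:path}(i) gives $a_{k+1}\ge(1+\frac1{2C_1})a_k$. The indices $j+1,\dots,l$ split into $b$ branch points and at most $b+1$ strings of consecutive neck points. So Lemma \ref{l:path}(ii) and (iii) give $D_j\le C_1^{2b+1}D_l=C_1^{2b+1}$. Therefore
\begin{equation}\label{key}
a_0\Big(1+\frac1{2C_1}\Big)^{W-1}\le a_j\le C_1^{2b+2}.
\end{equation}

{\bf Proof of (b).} Take $L=20$ and $x_0=x$. For small $\eta$, the hypothesis and \eqref{balls} give $\vr(x)=h(x)$, so $x$ is a wall point. Each step of the path has $d_h$-length at most $L$. There are at most $W+Z$ maximal strings of neck points, and each has $d_h$-diameter at most $2$ by Lemma \ref{l:class}. Also $Q(x_k)\subset B_h(x_k,2\Lambda)$. Hence all the sets $Q(x_k)$ lie in $B_h(x,C(W+Z))$.

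By \eqref{sep}, Lemma \ref{l:A3} applies to the branch points of even index, and to those of odd index. It gives $Z\le C\eta(W+Z)$. For small $\eta$ we deduce $b\le Z\le C\eta W$, and then $C_1^{2b}\le(1+\frac1{2C_1})^W$. Now \eqref{key} gives $a_0\le C$, which is (b).

{\bf Proof of (c).} Let $\gamma=1/(4K')$. The set $G$ is the union of the balls $B(q,\gamma\e)$, $q\in\cP$, and at most $K'$ of them meet a given $\overline B(z,\e)$. On these balls, $|\cdot-z|$ takes values in a set of measure at most $\e/2$. This proves the statement on curves. In particular the components of $G$ have diameter at most $\e$.

Next, every $z\in\R^n$ with $\vr(z)\ge\gamma\e/2$ is within $d_\vr$-distance $L_0=L_0(n,K)$ of an exterior point. This is clear if $\dist(z,\Omega)\ge\e$. Otherwise write $z=y+t\nu(y)$, and consider the segments of length $4\e$ from $z$ whose angle with $\nu(y)$ is at most $1/10$. They end at exterior points. The directions of those passing within $\gamma'\e$ of $\cP$ form a set of measure at most $CK'(\gamma'/\gamma)^{n-1}$. So for a small $\gamma'=\gamma'(n,K)$ we have $\vr\ge\gamma'\e$ on one of the segments, and we take $L_0=4/\gamma'$.

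Take $L=2L_0+20$. Every $x_0\in\Omega$ with $\vr(x_0)\ge\gamma\e/2$ is then a wall point. If neither $x_k$ nor $x_{k+1}$ is a wall point, a shortest curve between them lies in $G$. Otherwise one of them would be within $L/2+L_0\le L-1$ of an exterior point. Hence $x_{j+1},\dots,x_l$ lie in one component of $G$, and their sets $Q(x_k)$ lie in one ball of radius $(\Lambda+1)\e$. Lemmas \ref{l:P} and \ref{l:A3} give $b\le C_K$, and \eqref{key} gives $a_0\le C_K$.
\end{pfn}

\section{Proof of Theorems \ref{t:1} and \ref{t:3}}
Let $\ell\ge\max\{1,1/\eta\}$ be a large dimensional constant, to be fixed below. The constants $C$ do not depend on it. Put
$$
R=40\,\ell\,\#\cP .
$$
In this section we assume that $R\tau\le c_0$, or that $h\equiv\e$ and $R\e\le c_0$, where $c_0>0$ is a small dimensional constant. In both cases \eqref{balls} holds for $s\le11R$. Let
$$
M=\sup_{x\in\overline\Omega}\mu(B_h(x,R))>0 .
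$$
Choose $\bar x\in\overline\Omega$ with $\mu(B_h(\bar x,R))\ge M/2$, and set $f=d_h(\bar x,\cdot)$. Note that $|\n f|\le1/h$.

\begin{lem}\label{l:w}
We have $\int_{\{f\le5R\}}w^2h^{-n}\,dx\le CM$.
\end{lem}
\begin{pf}
Every $d_h$-ball of radius $R/2$ has $\mu$-measure at most $M$. By \eqref{balls}, every $d_h$-ball of radius $R$ is covered by $C$ such balls. Since $d_h$ is a length distance, induction gives $\mu(\{f\le jR\})\le C^jM$ for $j\ge1$.

Let $\Phi(y)=\int_{\{f\le5R\}}e^{-d_h(x,y)}h(x)^{-n}dx$. By \eqref{balls}, $\Phi(y)\le C$ if $f(y)\le6R$, and $\Phi(y)\le CR^ne^{-(j-5)R}$ if $f(y)>jR$ with $j\ge6$. The integral in the statement equals $\int\Phi\,d\mu$. It is at most $CM+M\sum_{j\ge6}C^{j+2}R^ne^{-(j-5)R}$, which is at most $CM$ because $R\ge\ell$ is large.
\end{pf}

We now select the ring in which the Pohozaev identity will be cut off.

\begin{pro}\label{p:ring}
There is $r\in[2R,3R]$ such that
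$$
\int_{\{|f-r|\le\ell/2\}}\Big(|\n u|^2+\frac{u^2}{h^2}+|u|^{p+1}\Big)\le\frac{CM}{\ell R}.
$$
\end{pro}
\begin{pf}
Call $r$ good if $\#\{q\in\cP:|f(q)-r|\le s\}\le s/(2\ell)$ for all $s>0$. By Vitali's covering lemma, the other values form a set of measure at most $20\,\ell\,\#\cP=R/2$. Averaging over the good values in $[2R,3R]$ and using Lemma \ref{l:w}, we find a good $r$ with
$$
\int_{\{|f-r|<\ell\}}w^2h^{-n}\le C\ell M/R .
$$
Let $|f(x)-r|<\ell$. Then $B_h(x,\ell)\cap\cP=\emptyset$, so $V(x)\le C(\ell h(x))^{-2}$. For $s\ge\ell$, the ball $B_h(x,s)$ contains at most $(s+\ell)/(2\ell)\le\eta s$ points of $\cP$. Thus Theorem \ref{t:31}(b) applies at $x$.

Use \eqref{cacc} with $\zeta=1$ on $\{|f-r|\le\ell/2\}$, $\zeta=0$ on $\{|f-r|\ge\ell\}$, $0\le\zeta\le1$ and $|\n\zeta|\le2/(\ell h)$. The integral in the statement is then at most
$$
\frac C{\ell^2}\int_{\{|f-r|<\ell\}}\frac{u^2}{h^2}\le\frac C{\ell^2}\int_{\{|f-r|<\ell\}}w^2h^{-n}\le\frac{CM}{\ell R}.
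$$
\end{pf}

For a Lipschitz vector field $X$ and an affine function $\kappa$, put
\begin{gather*}
\cE=\tfrac12(DX+DX^T)-\kappa I,\qquad H=\tfrac12|\n u|^2-\tfrac1{p+1}|u|^{p+1},\\
J=\Big(X\cdot\n u+\frac{n-2}2\kappa u\Big)\n u-HX-\frac{n-2}4u^2\n\kappa .
\end{gather*}
Since $\frac n{p+1}=\frac{n-2}2$, the equation gives the Pohozaev identity in the form
\begin{equation}\label{poh}
\operatorname{div}J=\cE(\n u,\n u)-H\operatorname{tr}\cE\ \mbox{ in }\Omega,\qquad J\cdot\bn=\tfrac12|\n u|^2X\cdot\bn\ \mbox{ on }\partial\Omega.
\end{equation}
Suppose that, in the ball $B(\bar x,10Rh(\bar x))$,
\begin{equation}\label{field}
|X|\le CRh,\qquad|\kappa|+|\n\kappa|\le3,\qquad X\cdot\bn\ge h/4\ \mbox{ on }\partial\Omega .
\end{equation}
Then $|J|\le CRh(|\n u|^2+u^2/h^2+|u|^{p+1})$ there. Let $0\le\chi\le1$ equal $1$ on $\{f\le r-\ell/2\}$ and $0$ on $\{f\ge r+\ell/2\}$, with $|\n\chi|\le1/(\ell h)$. Integrating $\operatorname{div}(\chi J)$ over $\Omega$ and using Proposition \ref{p:ring}, we get
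$$
\frac M{16}\le\frac{CM}{\ell^2}+C\int_{\{f\le4R\}}|\cE|\left(|\n u|^2+|u|^{p+1}\right).
$$
We fix $\ell$ so that $C/\ell^2\le1/32$, and obtain
\begin{equation}\label{final}
M\le C\int_{\{f\le4R\}}|\cE|\left(|\n u|^2+|u|^{p+1}\right).
\end{equation}

\begin{pfn}{Theorem \ref{t:1}}
If $R\tau\le c_0$, Lemma \ref{l:A4}(i) provides $X$ and $\kappa$ with \eqref{field} and $\cE=0$. Then \eqref{final} gives $M=0$, which is false. Hence $\#\cP\ge c_0/(40\ell\tau)$, and Theorem \ref{t:31}(a) concludes the proof.
\end{pfn}

\begin{pfn}{Theorem \ref{t:3}}
Assume $R\e\le c_0$, since otherwise we are done. Lemma \ref{l:A4}(ii) provides $X$ and $\kappa$ with \eqref{field}, $|\cE|\le CR\e$, and $\cE=0$ on $G$. Take $0\le\zeta\le1$, equal to $1$ on $\{f\le4R\}\setminus G$ and supported in $\{f\le5R,\ \vr\ge\gamma\e/2\}$, with $|\n\zeta|\le C_K/\e$. On its support $V\le C_K\e^{-2}$. By \eqref{cacc}, Theorem \ref{t:31}(c) and Lemma \ref{l:w},
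$$
\int_{\{f\le4R\}\setminus G}\left(|\n u|^2+|u|^{p+1}\right)\le\frac{C_K}{\e^2}\int_{\operatorname{supp}\zeta}u^2\le C_K\int_{\{f\le5R\}}w^2\e^{-n}\le C_KM .
$$
So \eqref{final} gives $1\le C_KR\e$. Hence $\#\cP\ge c_K/\e$, and Theorem \ref{t:31}(a) applies.
\end{pfn}

\section{Proof of Theorem \ref{t:2}}
By the Cwikel--Lieb--Rozenblum inequality \cite[Theorem XIII.12]{RS}, an operator $-\Delta-V$ with $V\ge0$ has at most $C\int V^{n/2}$ negative eigenvalues. Hence $m(u)\le CE(u)$, and we only need to bound the energy. Write $\|\phi\|^2=\int|\n\phi|^2$. If $\Gamma\subset S^{n-1}$ is a circle of radius $\rho\ge\sqrt\e$, then $\phi_\Gamma=\big(\e/3-\dist(\cdot,(1+\e/2)\Gamma)\big)_+$ satisfies
\begin{equation}\label{test}
\big(\|\phi_\Gamma\|/\|\phi_\Gamma\|_{L^{p+1}}\big)^n\le C\rho/\e .
\end{equation}

{\bf Proof of (i).} Let $\Gamma$ be the unit circle of the $(x_1,x_2)$-plane. If $n\ge4$, all orbits of $O(2)\times O(n-2)$ in $\overline{A_\e}$ have positive dimension. So the invariant functions of $H^1_0(A_\e)$ embed compactly in $L^{p+1}$ \cite{HV}. A nonnegative minimizer of $\|\phi\|/\|\phi\|_{L^{p+1}}$ among them is a multiple of a positive solution. The energy of this solution is the $n$-th power of the minimum, which is at most $C/\e$ by \eqref{test}.

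If $n=3$, let $\vartheta$ be the latitude. Let $\mathcal K\subset H^1_0(A_\e)$ be the closed convex cone of nonnegative functions of $(|x|,|\vartheta|)$ which are nonincreasing in $|\vartheta|$. It contains $\phi_\Gamma$. A bounded subset of $\mathcal K$ is bounded in $L^s(\{|\vartheta|<\pi/3\})$ for every $s<\infty$, by the two dimensional Sobolev embedding. By monotonicity it is bounded in $L^s(A_\e)$, and so it is relatively compact in $L^6$. Thus $\|\phi\|_{L^6}$ attains its maximum on $\{\phi\in\mathcal K:\|\phi\|=1\}$, at some $\phi$.

We claim that $\psi=(-\Delta)^{-1}\phi^5\in\mathcal K$. By approximation in $L^2$, we may replace $\phi^5$ by a smooth $g\in\mathcal K$. Then $\partial_\vartheta\psi$ vanishes on $\partial A_\e$, on the equatorial plane and on the axis. For $0<\vartheta<\pi/2$ it satisfies
$$
\Big(-\Delta+\frac1{x_1^2+x_2^2}\Big)\partial_\vartheta\psi=\partial_\vartheta g\le0 .
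$$
The maximum principle gives the claim. By the maximality of $\phi$,
$$
\|\psi\|^2=\int\phi^5\psi\le\|\phi\|_{L^6}^6\|\psi\|,\qquad\mbox{while}\qquad\|\phi\|_{L^6}^6=\int\n\phi\cdot\n\psi\le\|\psi\| .
$$
Equality thus holds in the Cauchy--Schwarz inequality, so $\psi$ is a multiple of $\phi$. As before, we get a positive solution of energy at most $C/\e$.

For a sign-changing solution, take such a positive solution $u$ on $\{1<|x|<a\}$, where $a=\sqrt{1+\e}$. Extend it to $\{a<|x|<a^2\}$ by $-(a/|x|)^{n-2}u(a^2x/|x|^2)$. The result is $C^1$ across $\{|x|=a\}$, solves $(P_{A_\e})$, and has twice the energy.

\medskip
{\bf Proof of (ii).} Let $\rho=C_2\sqrt{\e/\omega_0}$, with $C_2\ge1$ a large dimensional constant. If $\omega_0=0$ or $\rho>1/2$, then $\omega_0\le C\e$ and (i) applies. Otherwise $\sqrt\e\le\rho\le1/2$, and it is enough to find a solution with $E(u)\le C\rho/\e$.

Let $O(2)$ act on $(x_1,x_2)$, and let $\Gamma\subset S^{n-1}$ be an orbit of radius $\rho$. Fix a smooth $0\le\chi\le1$ with $\chi=1$ on $[0,1/8]$ and $\chi=0$ on $[1/4,\infty)$. For a small $\delta>0$, to be chosen, put
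$$
h(y)=\delta\e+(1-\delta)\e\,\chi\big(\dist(y,\Gamma)/\rho\big).
$$
Then $\omega\le C\e/\rho^2\le\omega_0$ if $C_2$ is large. The constants below do not depend on $\delta$. Let $\Omega=A_h$, let $\Omega_2$ be its part over $\{\dist(y,\Gamma)>\rho/2\}$, and let $\Omega_1=\Omega\setminus\Omega_2$. For small $\e$, the Poincar\'e inequality on radial segments gives
\begin{equation}\label{coer}
(\delta\e)^{-2}\int_{\Omega_2}\phi^2\le\tfrac14\|\phi\|^2,\qquad\phi\in H^1_0(\Omega).
\end{equation}
Set $g(x,s)=s_+^p$ in $\Omega_1$ and $g(x,s)=\min\{s_+^p,(\delta\e)^{-2}s_+\}$ in $\Omega_2$. On the $O(2)$-invariant functions of $H^1_0(\Omega)$, consider
$$
I(\phi)=\tfrac12\|\phi\|^2-\int_\Omega\int_0^{\phi(x)}g(x,s)\,ds\,dx .
$$
Since $g(x,s)/s$ is nondecreasing for $s>0$, \eqref{coer} gives $I(\phi)-\frac1{p+1}I'(\phi)\phi\ge\frac3{4n}\|\phi\|^2$. The invariant functions embed compactly in $L^2(\Omega_2)$. They also embed compactly in $L^{p+1}(\Omega_1)$, because $\Omega_1$ is at distance at least $\rho/2$ from $\{x_1=x_2=0\}$. So $I$ satisfies the Palais--Smale condition. The mountain pass theorem, symmetric criticality and \eqref{test} yield an invariant $u>0$ with
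$$
-\Delta u=g(x,u)\le u^p,\qquad\|u\|^2\le C\rho/\e .
$$

It remains to show that $u\le T:=(\delta\e)^{-(n-2)/2}$ in $\Omega_2$, for then $g(x,u)=u^p$. Let $x\in\Omega\cap\partial\Omega_2$. The ball $B=B(x,2\delta\e)$ has at least $c\rho/(\delta\e)$ disjoint rotated copies, so $\int_B|\n u|^2\le C\delta$. The zero extension of $u$ vanishes on a fixed fraction of $B$. Hence the Sobolev inequality and \eqref{reg} give $u\le C\sqrt\delta\,T\le T/2$ near $x$, once $\delta=\delta(n)$ is fixed small.

In $\Omega_2$, the function $\Psi=T\cos\big((|x|-1)/(\delta\e)\big)$ satisfies $T/2<\Psi\le T$ and $-\Delta\Psi\ge(\delta\e)^{-2}\Psi$, while $-\Delta u\le(\delta\e)^{-2}u$. Testing with $(u-\Psi)_+\mathbf 1_{\Omega_2}\in H^1_0(\Omega)$ and using \eqref{coer}, we obtain $u\le\Psi\le T$ in $\Omega_2$. \hfill$\Box$

\section{Appendix}
We prove here the four lemmas used in Sections 3 and 4, keeping the notation of those sections.

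\begin{lem}\label{l:A1}
Let a curve of $d_\vr$-length at most $2L$ join $z$ to $x$. Assume that $v\le M_1$ on $B(z,\vr(z)/10)$, and that $v\le M_2$ at all points within $d_\vr$-distance $1$ of the curve. Then $v(x)\le C_LM_1^\theta M_2^{1-\theta}$, where $\theta=\theta(n,L)\in(0,1)$.
\end{lem}
\begin{pf}
Let $y\notin\cP$, $r=c\vr(y)$ and $B_j=B(y,jr)$. We take $c\le1/16$ so small that $r^2V\le1$ on $B_8$ and $\int V\phi^2\le\frac12\int|\n\phi|^2$ on $H^1_0(B_8)$. In $\R^n$ we have $\Delta u+Vu=-(\partial_\bn u)\,d\sigma$. Let $\phi\in H^1_0(B_8)$ solve the same equation in $B_8$. The set $\partial\Omega\cap B_8$ lies in two graphs of small slope, so $\int_{\partial\Omega}\phi^2\le Cr\int|\n\phi|^2$. Hence
$$
r^{-2}\int\phi^2\le C\int|\n\phi|^2\le Cr\int_{\partial\Omega\cap B_8}|\n u|^2\le Cw(y)^2 .
$$
The function $\psi=u-\phi$ solves $\Delta\psi+V\psi=0$ in $B_8$, with $r^2|V|\le1$. For such functions the three spheres inequality (see \cite{ARRV}) states that
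$$
\|\psi\|_{L^2(B_4)}\le C\|\psi\|_{L^2(B_1)}^{\theta_0}\|\psi\|_{L^2(B_8)}^{1-\theta_0},\qquad\theta_0=\theta_0(n)\in(0,1).
$$
Since $|u|$ is a subsolution, $\sup_{B_2}|u|\le Cr^{-n/2}\|u\|_{L^2(B_4)}$. The functions $\vr$ and $w$ vary by bounded factors on $B_8$. Altogether,
$$
\sup_{B_2}v\le C\big(\sup_{B_1}v\big)^{\theta_0}\big(\sup_{B_8}v\big)^{1-\theta_0},\qquad B_8\subset B_\vr(y,1).
$$
Choose points $y_0=z,\dots,y_N=x$ on the curve, with $N=N(n,L)$ and $|y_{i+1}-y_i|\le c\vr(y_i)/2$. The ball $B_1$ of $y_{i+1}$ lies in the ball $B_2$ of $y_i$. Iteration gives the lemma with $\theta=\theta_0^N$.
\end{pf}

\begin{lem}\label{l:A2}
Let $\mathcal L=\partial_t^2+\Delta_{S^{n-1}}-\frac{(n-2)^2}4$, and let $U$ be a $C^2$ function with $|\mathcal LU|\le2A|U|$ on $[\alpha-2,\beta+2]\times S^{n-1}$. Put $M_s=\sup_{|t-s|\le2}|U|$. Call $\lambda$ admissible if $\lambda\in\frac14+\mathbb N$ and $\lambda\ge16A$. For such $\lambda$ and $\alpha+1\le t\le\beta-1$,
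$$
|U(t,\cdot)|\le C\big(e^{\lambda(t-\alpha+2)}M_\alpha+e^{\lambda(t-\beta+1)}M_\beta\big).
$$
\end{lem}
\begin{pf}
We use the classical Carleman estimate on the cylinder. Expand in spherical harmonics and take the Fourier transform in $t$. The operator $e^{-\lambda t}\mathcal Le^{\lambda t}$ becomes multiplication by $(\lambda+is)^2-(j+\frac{n-2}2)^2$, with $s\in\R$ and $j\ge0$ an integer. This has modulus at least $\lambda/4$. So $\|e^{-\lambda t}\mathcal L\Phi\|_{L^2}\ge\frac\lambda4\|e^{-\lambda t}\Phi\|_{L^2}$ for compactly supported $\Phi$.

Take $\Phi=\chi(t)U$, where $\chi=1$ on $[\alpha,\beta]$ and $\chi$ is supported in $[\alpha-1,\beta+1]$. The term $\chi\mathcal LU$ is absorbed, because $2A\le\lambda/8$. Estimating $\partial_tU$ by Caccioppoli's inequality, we get
$$
\|e^{-\lambda t}\chi U\|_{L^2}\le C\big(e^{-\lambda(\alpha-1)}M_\alpha+e^{-\lambda\beta}M_\beta\big).
$$
The lemma follows, since $|U(t,\cdot)|\le C\|U\|_{L^2([t-1,t+1]\times S^{n-1})}$.
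\end{pf}

The next count is in the spirit of the well-separated pair decomposition of Callahan and Kosaraju \cite{CK}.

\begin{lem}\label{l:A3}
Let $Y$ be a finite set of branch points whose mutual $d_\vr$-distances are at least $1$, and let $\cP'=\bigcup_{x\in Y}Q(x)$. Then $\#Y\le C_L\#\cP'$.
\end{lem}
\begin{pf}
Order $\cP'$ as $q_1,q_2,\dots$, where $q_j$ is a point farthest from $\{q_1,\dots,q_{j-1}\}$. Let $r_j$ be that distance, with $r_1=\infty$. The $r_j$ are nonincreasing.

Let $x\in Y$. There are $q,q'\in Q(x)$ whose distance $s$ satisfies $\vr(x)/\Lambda<s\le2\Lambda\vr(x)$. Let $k$ be the last index with $r_k>s/4$. Every point of $\cP'$ is within $s/4$ of $\{q_1,\dots,q_k\}$. So $q$ and $q'$ are within $s/4$ of two distinct points $q_i$, $q_j$, with $i<j\le k$. Then $s/4<r_j\le|q_i-q_j|\le3s/2$. Consequently
$$
|x-q_j|\le C_Lr_j,\qquad\vr(x)\ge r_j/C_L .
$$
Distinct points $x,x'\in Y$ satisfy $|x-x'|\ge\vr(x)/2$. By volume comparison, at most $C_L$ points of $Y$ lead to the same $j$.
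\end{pf}

\begin{lem}\label{l:A4}
Let $\bar x\in\overline\Omega$, $R\ge1$ and $B=B(\bar x,10Rh(\bar x))$. For a small $c_0=c_0(n)$ the following holds.

(i) If $R\tau\le c_0$, there are $X$ and $\kappa$ on $B$ satisfying \eqref{field} and $\cE=0$.

(ii) If $h\equiv\e$, $R\e\le c_0$ and $G$ is as in Theorem \ref{t:31}(c), there are $X$ and $\kappa$ on $B$ satisfying \eqref{field}, $|\cE|\le CR\e$, and $\cE=0$ on $G\cap B$.
\end{lem}
\begin{pf}
Place the origin at the point of $\Sigma$ nearest to $\bar x$, and put $e=\nu(0)$, $h_0=h(0)$. The points of $B$ have the form $y+t\nu(y)$ with $|y|+|t|\le CRh_0\le Cc_0$. Each such $y$ is joined to $0$ in $\Sigma$ by a curve of length at most $2|y|$.

(i) Orient the curvatures as the eigenvalues of $D\nu$, and let $k=k_{\min}\in[-1,1]$. Put
$$
\kappa=1+k\,e\cdot x,\qquad X_0=\kappa x-\tfrac k2|x|^2e,\qquad X=X_0-\tfrac12h_0e .
$$
Then $\cE=0$, and the first two bounds in \eqref{field} hold. The function $g(x)=e\cdot x+\frac k2|x|^2$ satisfies $X_0\cdot\n g=\kappa g$. On $T\Sigma$ we have $D\nu=kI+O(\omega)$. Integrating along $\Sigma$ gives $\nu(y)=\n g(y)+O(\omega|y|)$. So the tangential gradient of $g$ is $O(\omega|y|)$, and $g(y)=O(\omega|y|^2)$. Since $\omega h_0R^2\le(R\tau)^2$, it follows that
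$$
X_0(y)\cdot\nu(y)=O(\omega|y|^2)=O(c_0h_0).
$$
Moreover $DX=I+O(c_0)$ and $h(y)=(1+O(c_0))h_0$. For $0\le t\le h(y)$ we get
$$
X(y+t\nu(y))\cdot\nu(y)=t-h_0/2+O(c_0h_0).
$$
We have $\bn=-\nu$ for $t=0$, and $\bn=\nu+O(\tau)$ for $t=h(y)$. As $\tau|X|=O(c_0h_0)$, in both cases $X\cdot\bn=h_0/2+O(c_0h_0)\ge h/4$.

(ii) The map $F(y+t\nu(y))=(y\cdot\nu(y))\nu(y)$ has derivative $O(|y|)$. So it is $\beta$-Lipschitz on $B$, with $\beta=CR\e$. Let $\delta(x,z)$ be the infimum, over curves from $x$ to $z$, of their length outside $G$. This pseudodistance vanishes on each component of $G$. By Theorem \ref{t:31}(c), it satisfies $\delta(x,z)\le|x-z|\le2\delta(x,z)+\e$. Define, componentwise,
$$
\widetilde F_i(x)=\inf_{z\in B}\big(F_i(z)+2\beta\delta(x,z)\big).
$$
Then $\widetilde F_i$ is $2\beta$-Lipschitz and locally constant on $G$, and $F_i-\beta\e\le\widetilde F_i\le F_i$ on $B$. Take $\kappa=1$ and $X=x-\frac\e2e-\widetilde F$. The claims on $\cE$ and $|X|$ follow. Finally, $(x-F(x))\cdot\nu(y)=t$, so $X\cdot\nu=t-\e/2+O(c_0\e)$. Since $\bn=-\nu$ for $t=0$ and $\bn=\nu$ for $t=\e$, we get $X\cdot\bn\ge\e/4$.
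\end{pf}

\end{document}
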